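# On the Ginzburg-Landau Free Energy of Coupled Charge Density Waves with a Fluctuating Amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free energy of coupled incommensurate charge density wave (CDW) chains is derived from the Fröhlich model without freezing the amplitude. The thermal fluctuations of a chain are summed exactly at every temperature, by mapping them to Richardson's pairing model and reducing its solution to nonlinear integral equations. The condensate fraction then drops out of the free energy, and neutral phase jumps of $\pi$ take its place. The interchain coupling due to hopping and Coulomb interaction acquires terms linear in temperature, which are found in closed form. The exact density of states of a chain is also obtained.

## I. INTRODUCTION

The low-energy physics of an incommensurate CDW is carried by the phase of its order parameter [1,2]. Dislocations and the response to electric fields are described by an elastic free energy for this phase, whose coefficients must come from the electron-phonon problem.

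Hayashi and Yoshioka [3] derived such a Ginzburg-Landau (GL) free energy for coupled Fröhlich chains. With $\hbar=k_B=1$, it reads

$$
F=\sum_i\int dx\Big[\frac{vf_s}{4\pi}(\partial_x\theta_i)^2+\frac{ief_s}{\pi}\varphi_i\partial_x\theta_i+\frac{e^2(1-f_s)}{\pi v}\varphi_i^2+\sum_\alpha\Gamma_\alpha\cos(\theta_{i+\alpha}-\theta_i)\Big]. \tag{1.1}
$$

Here $\theta_i$ and $\varphi_i$ are the phase and scalar potential on chain $i$, $\alpha$ labels the transverse directions, $v$ is the Fermi velocity and $f_s$ is the condensate fraction. The amplitude is held at its mean-field value. All coefficients then approach their zero-temperature values exponentially, with the gap $\Delta_0$ as activation energy.

A chain, however, has a fluctuation region as wide as its mean-field transition temperature $T_0$ [6]. These fluctuations have been treated in three main ways. The transfer-matrix method [4–6] includes the amplitude, but only after the free energy has been truncated to a quartic polynomial. Phase-only theories [7,8] avoid the truncation but freeze the amplitude. Monte Carlo studies of half-filled chains [9] avoid both approximations but are numerical.

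In this paper we integrate over the amplitude and phase of a chain exactly, and use the result to obtain the functional that replaces Eq. (1.1).

Several of our tools are known. Averaged transfer matrices lead to spin Hamiltonians in localization theory [10], the pairing model was solved by Richardson [11], and the Wronskian form of its equations is standard [12]. Integral equations of the type of Eq. (3.2) occur in the classical thermodynamic Bethe ansatz [13], in particular for the nonlinear Schrödinger equation, whose Lax operator is the electron Hamiltonian used below. To our knowledge they have not been used to solve the thermal Peierls problem.

As in Ref. [3], the phonons are classical, the nesting is perfect and there is no pinning. The transfer operator (2.6) and the single-chain results (3.2)–(3.6) are exact. The final functional keeps the interchain coupling to the same order as Ref. [3]. The low-temperature formulas (3.10) and (3.11) are asymptotic expansions, for which we do not prove remainder bounds.

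## II. FREE ENERGY OF THE COUPLED CHAINS

### A. Electron-phonon system

The right and left moving electrons $(R,L)$ of a chain have the Hamiltonian

$$
h=-iv\sigma_z\partial_x+\Delta(x)\sigma_++\Delta^*(x)\sigma_- ,\tag{2.1}
$$

with $\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$ and antiperiodic boundary conditions. The lattice energy is $\kappa\int|\Delta|^2dx$, where $\kappa=\omega_Q/2g^2$ in the notation of Ref. [3].

Each spin direction contributes $\prod_n\det(i\omega_n-h)$ to the weight of $\Delta(x)$, with $\omega_n=(2n+1)\pi T$. We keep the $2M$ frequencies with $|\omega_n|<\Lambda=2\pi TM$ and define

$$
\lambda=\frac1{\pi v\kappa},\qquad G=\pi T\lambda,\qquad \frac1\lambda=\ell+2\pi T\sum_{n=0}^{M-1}\frac1{\omega_n},\qquad \ell=\ln\frac T{T_0}.\tag{2.2}
$$

The *wide-band limit* is $M\to\infty$ at fixed $\ell$, so that $\lambda\to0$. The zero-temperature gap is $\Delta_0=\pi e^{-\gamma}T_0$, with $\gamma$ Euler's constant.

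### B. Interchain coupling

#### 1. Coulomb interaction

The $2k_F$ part of the Coulomb energy is $\sum\tilde v_\alpha\int(A_i^*A_{i+\alpha}+{\rm c.c.})\,dx$. Here $A_i=\eta\Delta_i-eO_i$, $O_i=L^*_{i\sigma}R_{i\sigma}$, and $\eta$ measures the ionic charge [3]. We keep its static part, which is all that contributes at first order.

Let $\tilde v$ be the symmetric matrix with nearest-neighbor entries $\tilde v_\alpha$. Integration over $\Delta$ leaves the interaction $-O^\dagger(\kappa^{-1}-U)O$, with

$$
U=\frac{(\eta+e\kappa)^2\,\tilde v}{\kappa(\kappa+\eta^2\tilde v)} .\tag{2.3}
$$

The electrons therefore see a Gaussian field of covariance $T(\kappa^{-1}-U)_{ii'}\delta(x-x')$, which we continue to call $\Delta_i$. We take $\tilde v$ small enough that $\kappa+\eta^2\tilde v$ and this covariance are positive.

The long-range part adds $ie\varphi_i(x)$ to $h$ and has the field energy $F_\varphi=\int d{\bf r}\,|\nabla\varphi|^2/8\pi$. A frequency cutoff misses the free-electron compressibility, so the energy density $e^2\varphi_i^2/\pi v$ must be added. This plays the role of the chiral anomaly term of Ref. [3].

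#### 2. Electron hopping

Hopping adds to $h$ a real symmetric matrix $\hat t$ in the chain index, with nearest-neighbor entries $t_\alpha$.

### C. Transfer operator

Let $j$ label a frequency and a spin direction, so that it takes $4M$ values. After a constant rotation about $\sigma_z$, the equation $(i\omega_j-h)\psi=0$ becomes $v\partial_x\psi=X_j\psi$, with

$$
X_j=-(\omega_j-e\varphi)\sigma_z-i\hat t\sigma_z+\Delta\sigma_++\Delta^*\sigma_- .\tag{2.4}
$$

Since $X_j$ is traceless, the Gelfand-Yaglom formula gives

$$
\det(i\omega_j-h)\propto\det\big(1+{\rm P}e^{\int X_jdx/v}\big)={\rm Tr}\,{\rm P}e^{\int c_j^\dagger X_jc_j\,dx/v}.\tag{2.5}
$$

Here P orders in $x$, and the trace is over the Fock space of auxiliary fermion doublets $c_{ij}$.

Define ${\bf s}_{ij}=c_{ij}^\dagger\boldsymbol\sigma c_{ij}/2$ and ${\bf S}_i=\sum_j{\bf s}_{ij}$. In the product over $j$, the order parameter appears only through $(\Delta_iS_i^++\Delta_i^*S_i^-)/v$.

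Take $\Delta$ constant on cells of length $a$. Different cells are independent, and the variance in each is proportional to $1/a$. The average of the exponential over one cell is thus $1-a\mathcal H+O(a^2)$, where

$$
\mathcal H=\sum_i\Big[H_i-\frac{2e\varphi_i}{v}S_i^z+\frac{e^2\varphi_i^2}{\pi vT}\Big]+V_C+V_t ,\tag{2.6}
$$

$$
vH=\sum_j2\omega_js_j^z-G\big[(S^x)^2+(S^y)^2\big],\tag{2.7}
$$

$$
V_C=\frac T{v^2}\sum_{ii'}U_{ii'}(S_i^xS_{i'}^x+S_i^yS_{i'}^y),\qquad V_t=\frac iv\sum_{ii'j}\hat t_{ii'}c_{ij}^\dagger\sigma_zc_{i'j}.\tag{2.8}
$$

For $a\to0$ the partition function is $\int\mathcal D\varphi\,e^{-F_\varphi/T}\,{\rm Tr}\,{\rm P}e^{-\int\mathcal H dx}$, to all orders in $t_\alpha$ and $\tilde v_\alpha$. Equation (2.7) is Richardson's Hamiltonian, with the Matsubara frequencies as its levels.

## III. DERIVATION OF THE GL FREE ENERGY

We state the solution of Eq. (2.7) here and derive it in Appendices A and B. In the ground state every doublet is singly occupied. Among such states, let $|m\rangle$ be the lowest one with $S^z=m$, and let $\mathcal E_m$ be its eigenvalue of $H$. We use the notation

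$$
\mathsf Dg(E)=\frac1\pi\,{\rm p.v.}\!\int dE'\,\frac{g(E)-g(E')}{(E-E')^2},\qquad c=\frac{\pi T}2,\qquad \tau(E)=\tanh^2\frac E{2T}.\tag{3.1}
$$

The operator $\mathsf D=(-\partial_E^2)^{1/2}$ is symmetric and nonnegative.

In the wide-band limit the chain is governed by the equation

$$
\boxed{\;\varepsilon(E)+c\,\mathsf D\ln\varepsilon(E)=\ln\frac T{T_0}+{\rm Re}\,\psi\Big(\frac12+\frac{iE}{2\pi T}\Big)-\psi\Big(\frac12\Big)\;}\tag{3.2}
$$

where $\psi$ is the digamma function. There is exactly one solution for which $\ln\varepsilon$ is bounded below and grows at most logarithmically.

The free energy $f$ per unit length and the thermally averaged density of states $\nu(E)$ are

$$
f=\frac T{\pi v}\int dE\,\ln[\lambda\varepsilon(E)],\qquad \nu(E)=\frac{\partial\varepsilon(E)}{\partial\ell}\Big|_T .\tag{3.3}
$$

Here $\nu=1$ for free electrons, and $f$ is measured from uncoupled electrons and phonons. The constant $f$ depends on the cutoff and is evaluated with the finite-$M$ form of Eq. (3.2), which is Eq. (A4).

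The dependence on $m$ in the wide-band limit is

$$
\mathcal E_m-\mathcal E_0=\frac{\pi T}{v}m^2+\zeta\,[1-(-1)^m],\tag{3.4}
$$

where

$$
\zeta=\frac1{2\pi v}\int b(E)\,dE,\qquad c\,\mathsf Db=\varepsilon\,(1-\tau e^{b}).\tag{3.5}
$$

The last equation has a unique solution vanishing at infinity, and $\zeta>0$.

At separated points, $\Delta$ is represented by $GS^-$. The $2k_F$ and $4k_F$ correlation lengths of an isolated chain with $\varphi=0$ are therefore given by

$$
\xi_1^{-1}=\frac{\pi T}v+2\zeta,\qquad \xi_2^{-1}=\frac{4\pi T}v\tag{3.6}
$$

at every temperature. Equation (1.1) gives $\pi T/vf_s$ and $4\pi T/vf_s$ instead. For $T\gg T_0$, $\varepsilon$ is large and $\tau e^b\to1$. Since $\int\ln\tau\,dE=-\pi^2T$, we then recover the free-electron value $\xi_1^{-1}=2\pi T/v$.

We now return to the coupled chains. Because $S^z$ commutes with $H$, the potential is included exactly. On the states $|m\rangle$, the bracket in Eq. (2.6) equals

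$$
\mathcal E_0+\frac{\pi T}v\Big(m-\frac{e\varphi}{\pi T}\Big)^2+\zeta-\zeta(-1)^m .\tag{3.7}
$$

This is a plane rotor, and $(-1)^m$ turns the rotor by $\pi$.

For $T\ll\Delta_0$ the remaining states of $H$ lie higher by the pairing gap, of order $\Delta_0/v$. This regime includes the ordering temperature of weakly coupled chains, which is of order $(v\Gamma_\alpha)^{1/2}$. We project on the rotor states, to first order in $V_C$ and second order in $V_t$, and drop constants and higher gradients as in Ref. [3]. Expanding in $\zeta(-1)^m$ and writing the rotor as a path integral, we obtain

$$
\boxed{\;F=F_\varphi+\sum_i\int dx\Big[\frac v{4\pi}(\partial_x\theta_i)^2+\frac{ie}\pi\varphi_i\partial_x\theta_i+\sum_\alpha\Gamma_\alpha\,\chi_i\chi_{i+\alpha}\cos(\theta_{i+\alpha}-\theta_i)\Big]\;}\tag{3.8}
$$

The phase $\theta_i(x)$ is continuous, and the order parameter is proportional to $\chi_ie^{i\theta_i}$ with $\chi_i(x)=\pm1$. The partition function includes a sum over $\chi_i$, in which each sign change has the weight $\zeta\,dx$.

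The interchain coupling is

$$
\Gamma_\alpha=2\tilde v_\alpha(\eta+e\kappa)^2G^2|\langle1|S^+|0\rangle|^2-2T\langle1,0|V_t\frac1{H_i+H_{i+\alpha}-\mathcal E_0-\mathcal E_1}V_t|0,1\rangle .\tag{3.9}
$$

If Eq. (2.7) is treated in mean-field theory with gap $\bar\Delta$, the two terms become $2\tilde v_\alpha(\eta+e\kappa)^2\bar\Delta^2$ and $t_\alpha^2f_s/\pi v$, with $f_s=\pi T\sum_n\bar\Delta^2(\omega_n^2+\bar\Delta^2)^{-3/2}$. This is the coupling of Ref. [3].

Equation (3.8) contains neither $f_s$ nor a $\varphi^2$ term. The whole charge of a chain is $e\,\partial_x\theta/\pi$, so the carriers that screen a field appear as windings of $\theta$, while the jumps of $\chi$ are neutral. Brazovskii and Kirova [14] argued from the chiral anomaly that the first two coefficients are unreduced as long as normal carriers are kept as separate variables. Equation (3.4) shows that they remain unreduced after the electrons and the amplitude have been integrated out.

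For $T\ll\Delta_0$, Appendix C gives

$$
\zeta\simeq\frac{4C_0}\pi\frac{\Delta_0}v\sqrt{\frac{\Delta_0}T}\,e^{-2\Delta_0/\pi T},\qquad \nu(0)\simeq\frac{8C_0}\pi\frac{\Delta_0}T\,e^{-2\Delta_0/\pi T},\tag{3.10}
$$

where $C_0=2\pi[\Gamma(3/4)/\Gamma(1/4)]^2\approx0.718$ in terms of Euler's gamma function.

The activation energy $2\Delta_0/\pi$ is that of Brazovskii's amplitude soliton [15], which identifies the jumps of $\chi$. They are exponentially more numerous than the quasiparticles counted by $1-f_s$. They also dominate the pseudogap: the phase-only theory [8] gives $\nu(0)\propto e^{-8\Delta_0/\pi T}$ for electrons with spin, an exponent four times too large.

In the same regime,

$$
\Gamma_\alpha\simeq2\tilde v_\alpha(\eta+e\kappa)^2\Delta_0^2\Big[1+\frac{T\ln2}{\Delta_0}\Big]+\frac{t_\alpha^2}{\pi v}\Big[1+\Big(\frac{\ln2}2+\frac{2\mathcal C}\pi+\frac{3\pi}8\Big)\frac T{\Delta_0}\Big],\tag{3.11}
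$$

where $\mathcal C$ is Catalan's constant. The last coefficient is about $2.11$.

Finally, we shift $\theta$ by $\pi$ on one sublattice and take the continuum limit. For chains of density $N_\perp$ and spacings $d_\alpha$, the stiffness is $vN_\perp/2\pi$ and the anisotropy parameters are $\gamma_\alpha^2=2\pi\Gamma_\alpha d_\alpha^2/v$. They vary linearly with $T$, whereas Eq. (1.1) predicts an exponentially small variation.

## IV. SUMMARY

We have derived the free energy of coupled Fröhlich chains with the amplitude fluctuations included. The results are as follows.

1. The transfer operator is an array of Richardson models. The free energy, density of states and correlation lengths of one chain follow exactly, at all temperatures, from Eqs. (3.2)–(3.6).
2. The longitudinal stiffness and the charge of the phase do not depend on temperature. The condensate fraction is replaced by the weight $\zeta$ of neutral jumps of $\pi$.
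3. At low temperatures, $\zeta$ and the midgap density of states have the activation energy $2\Delta_0/\pi$, with the prefactors of Eq. (3.10).
4. The Coulomb and hopping parts of the interchain coupling both have corrections linear in $T$, with different universal coefficients.

## APPENDIX A: GROUND STATE OF THE TRANSFER OPERATOR

### 1. Finite cutoff

We consider Eq. (2.7) for any symmetric set of levels $\pm\omega_1,\dots,\pm\omega_N$.

*The ground-state sector.* The occupation of each doublet is conserved, and an empty or full doublet has ${\bf s}_j=0$. Replacing it by a spin aligned with its field lowers $\langle vH\rangle$ by $|\omega_j|+G/2$. All doublets are therefore singly occupied in the ground state.

For one chain with $\varphi=0$, Eq. (2.4) gives $X(-\omega)=\sigma_xX(\omega)^*\sigma_x$. Following Lieb [16], regard a state as a matrix $\Psi$ between the positive levels and the spin-reversed negative levels. Then $e^{-xH}$ acts as $\Psi\mapsto\langle\mathcal U\Psi\mathcal U^\dagger\rangle$, where $\mathcal U$ is the transfer matrix of the positive levels and the average is over $\Delta$.

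This map preserves positivity, so its largest eigenvalue has a positive semidefinite eigenvector. That vector overlaps the unit matrix, which has $m=0$. Hence

$$
\mathcal E_m\ge\mathcal E_0.\tag{A1}
$$

Within each sector the off-diagonal elements of $H$ are nonpositive and connect all states. By the Perron-Frobenius theorem $\mathcal E_0$ is simple in its sector, and so it is analytic for $G>0$.

*A polynomial equation.* Assume first that the $\omega_j$ are distinct and positive. We seek a real polynomial $P(y)=\prod_{k=1}^N(y+z_k)$ with ${\rm Re}\,z_k>0$ such that

$$
PQ+\frac G2(PQ'-P'Q)=W,\qquad Q=\prod_k(y-z_k),\quad W=\prod_{j=1}^N(y^2-\omega_j^2).\tag{A2}
$$

Both sides are even and monic, so these are $N$ equations for $N$ coefficients. At $y=iE$ they read

$$
\mathcal R(E)\equiv\frac{\prod_j(E^2+\omega_j^2)}{\prod_k(E^2+z_k^2)}=1-G\sum_k{\rm Re}\frac1{z_k+iE}.\tag{A3}
$$

Put $p_z=z/(E^2+z^2)$. For ${\rm Re}\,z>0$ one has $\mathsf D\ln(E^2+z^2)=-2p_z$. With $\varepsilon=\mathcal R/\lambda$, Eq. (A3) is therefore equivalent to

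$$
\varepsilon+c\,\mathsf D\ln\varepsilon=\frac1\lambda-2c\sum_{j=1}^Np_{\omega_j}.\tag{A4}
$$

At $G=0$ the solution is $z_k=\omega_k$. It continues analytically to all $G>0$, for three reasons.

(i) The roots stay in their half plane. Since $\mathcal R>0$, Eq. (A3) at $E=-{\rm Im}\,z_k$ gives ${\rm Re}\,z_k>G$.

(ii) The roots stay bounded for bounded $G$. Otherwise, rescaling $y$ by the largest $|z_k|$ in Eq. (A2) would give $PQ=y^{2N}$ in the limit, although $P$ has a root of modulus one.

(iii) The Jacobian is nonsingular. A null variation $\delta P$ gives $s=\delta\ln\varepsilon=-2{\rm Re}(\delta P/P)$ with $\varepsilon s+c\mathsf Ds=0$. Multiplying by $s$ and integrating gives $s=0$. As $\delta P/P$ is analytic and decaying in ${\rm Re}\,y\geq0$, this forces $\delta P=0$.

*Identification with the ground state.* Richardson's result [11] is the following. Suppose that distinct numbers $y_1,\dots,y_N$, none equal to a level, satisfy

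$$
\frac2G=\sum_{{\rm all}\ j}\frac1{\omega_j-y_k}-\sum_{l\ne k}\frac2{y_l-y_k}.\tag{A5}
$$

Then $\prod_k\big[\sum_js_j^+/(\omega_j-y_k)\big]|\!\downarrow\cdots\downarrow\rangle$, if nonzero, is an eigenvector of $vH$ with eigenvalue $2\sum_ky_k$.

At $y_k=-z_k$, Eq. (A2) and its derivative give $W=-GP'Q/2$ and $W'=P'Q-GP''Q/2$. Their ratio yields $2/G=P''/P'-W'/W$, which is Eq. (A5).

For small $G$ we have $z_k=\omega_k+G/2+O(G^2)$, and the normalized vector tends to the nondegenerate free ground state. Thus $v\mathcal E_0=-2\sum_kz_k$ for small $G$, and by analyticity for all $G$. Since $\int\ln\mathcal R\,dE=2\pi\sum_k(\omega_k-z_k)$, the interaction energy is

$$
I(G)\equiv v[\mathcal E_0(G)-\mathcal E_0(0)]=\frac1\pi\int\ln\mathcal R\,dE .\tag{A6}
$$

By (i), (ii) and continuity, Eqs. (A3) and (A6) extend to coinciding or vanishing levels. For the Matsubara levels, $f=TI/v$ is the first formula of Eq. (3.3).

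### 2. Wide-band limit

We use a comparison principle. Suppose that $e^u+c\mathsf Du\ge e^{u'}+c\mathsf Du'$ and that $\liminf(u-u')\ge0$ at infinity. Then $u\ge u'$, because at a negative minimum of $u-u'$ we would have both $e^u<e^{u'}$ and $\mathsf D(u-u')\le0$.

For the Matsubara levels, the right side of Eq. (A4) is $\ell+2\pi T\sum_{n=0}^{M-1}(\omega_n^{-1}-p_{\omega_n})$. It increases with $M$ to the right side of Eq. (3.2). Hence $u_M=\ln\varepsilon$ increases with $M$, and $\varepsilon\ge\varepsilon_*>0$ uniformly for large $M$.

Comparison also gives $u_M\le\ln[B(1+E^2/T^2)]$ for a sufficiently large constant $B$. Therefore $u_M$ converges to a solution of Eq. (3.2).

The difference $d$ of two solutions obeys $c\mathsf Dd+Vd=0$, with $V$ bounded below by a positive constant. For large $a$, the function $g=(E^2+a^2)^{1/4}$ satisfies $c\mathsf Dg+Vg>0$ and grows faster than $d$. Thus $|d|\le\delta g$ for every $\delta>0$, which proves uniqueness.

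### 3. Density of states

The derivative $\dot u=\partial u/\partial\ell$ satisfies

$$
\varepsilon\dot u+c\,\mathsf D\dot u=1 .\tag{A7}
$$

By comparison, $0<\dot u\le1/\varepsilon_*$ and $\dot u$ decreases with $M$, so it converges too.

Now move one pair of levels $\pm\omega$ by $\pm\delta\omega$. Since $\partial_\omega p_\omega=-\mathsf Dp_\omega$, the right side of Eq. (A4) changes by $2c\,\mathsf Dp_\omega\,\delta\omega$. Equations (A6) and (A7) then give

$$
\frac{\partial I}{\partial\omega}=\frac{2c}\pi\int\dot u\,\mathsf Dp_\omega\,dE=\frac2\pi\int p_\omega(1-\varepsilon\dot u)\,dE .
$$

The same pair contributes $\det(\omega^2+h^2)$ to the original weight. The free density of states per spin is $1/\pi v$, so the derivative also equals $(2/\pi)\int p_\omega(1-\nu)\,dE$.

In the wide-band limit, $\int p_z\nu\,dE$ and $\int p_z\varepsilon\dot u\,dE$ thus agree at every $z=\omega_n>0$. Both are analytic with positive real part for ${\rm Re}\,z>0$. Because $\sum1/\omega_n$ diverges, the Blaschke condition forces them to coincide. Both densities are even, so $\nu=\varepsilon\dot u$, as stated in Eq. (3.3).

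## APPENDIX B: ROTOR SPECTRUM

At $G=0$, reversing the $|m|$ cheapest spins gives $v(\mathcal E_m-\mathcal E_0)=\pi Tm^2$ for even $m$, and $\pi T(m^2+1)$ for odd $m$.

Subtracting $m\pi T$ from all levels changes $H$ only by a constant in the sector $m$. With $M'=M-|m|$, the shifted levels consist of $4|m|$ distant levels of magnitude close to $\Lambda$, and a symmetric core:

- For even $m$ the core is $\{\pm\omega_n,\pm\omega_n\}$ with $0\le n<M'$.
- For odd $m$ it is $\{\pm(\omega_n-\pi T),\pm(\omega_n+\pi T)\}$ with $0\le n<M'$.

The unshifted levels also consist of the even core and $4|m|$ distant levels. We first compare the two cores, and then show that the distant levels do not matter. Replacing $M$ by $M'$ changes $\ell$ by $O(1/M)$, which is harmless because $\dot u$ is bounded.

### 1. The odd core

By the product formula for $\tanh$, the ratio of the polynomials $W(iE)$ of the odd and even cores is $\tau e^r$. Here $-r$ is the sum over $n\ge M'$ of the second differences of $\ln(E^2+\omega^2)$ at $\omega_n$, with step $\pi T$. Since $|\partial_\omega^2p_\omega|\le2(E^2+\omega^2)^{-3/2}$, we have $|\mathsf Dr|\le{\rm const}\times T/(E^2+\Lambda^2)$.

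For either core, Eq. (A3) can be written as $\varepsilon+c\mathsf D\ln(\varepsilon/|W|)=1/\lambda$. Put $\varepsilon_{\rm odd}=\varepsilon\tau e^{b_M}$ and subtract the two equations:

$$
c\,\mathsf Db_M+\varepsilon\tau(e^{b_M}-1)=\varepsilon(1-\tau)+c\,\mathsf Dr .\tag{B1}
$$

The comparison principle applies to this equation as well. Let $\bar b=B_1a^2/(E^2+a^2)$, for which $\mathsf D\bar b=(\bar b/a)(a^2-E^2)/(a^2+E^2)$.

For large $a$, the left side of Eq. (B1) evaluated on $\bar b$ exceeds a fixed positive multiple of $\bar b$. The first term ensures this for $|E|<a/2$, and the second for $|E|>a/2$. The right side is $O(E^{-2})$ uniformly in $M$, so $b_M\le\bar b$ for large $B_1$. In the same way $b_M\ge-B_2T^2/(E^2+\Lambda^2)$ for a constant $B_2$.

These bounds also bound $\mathsf Db_M$, so the $b_M$ are equicontinuous. Every limit solves Eq. (3.5), whose decaying solution is unique by comparison. This solution is nonnegative and not zero. Dominated convergence in Eq. (A6) gives

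$$
I_{\rm odd}-I_{\rm even}\to\frac1\pi\int(\ln\tau+b)\,dE=-\pi T+2v\zeta .\tag{B2}
$$

### 2. The distant levels

Let ${\bf S}$ now denote the spin of the core. Interactions among the distant spins are $O(G)$. A product trial state shows that the total interaction energy is at most $I(G)+O(G)$.

For a distant spin with $\omega>0$, completing the square gives

$$
2\omega s^+s^--G(S^+s^-+S^-s^+)\ge-\frac{G^2}{2\omega}S^+S^- ,
$$

and similarly for $\omega<0$. In the sector considered, $|S^z|\le4|m|$. Equation (A1) for the core then gives the lower bound $I(G+\delta G)-O(G)$, with $\delta G=O(G^2/\Lambda)$.

Let $G_1$ correspond to $\ell-1$, so that $G_1-G\simeq G^2/\pi T$. Since $I$ is concave and decreasing,

$$
0\le I(G)-I(G+\delta G)\le\frac{\delta G}{G_1-G}|I(G_1)|=O(T/\Lambda)\,|I(G_1)| .\tag{B3}
$$

For the even core, $\lambda\varepsilon_*\le\mathcal R\le1$, and Eq. (A3) gives $\int(1-\mathcal R)\,dE=\pi GN=O(\lambda\Lambda)$. The inequality $|\ln\mathcal R|\le(1-\mathcal R)(1+|\ln\mathcal R|)$ then yields $|I(G_1)|=O(\Lambda\lambda|\ln\lambda|)$. By Eq. (B2) the same bound holds for the odd core.

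The distant levels thus change the interaction energy by $O(T\lambda|\ln\lambda|)$, which vanishes in the wide-band limit. Combining Eq. (B2) with the energies at $G=0$ proves Eq. (3.4).

## APPENDIX C: GL COEFFICIENTS AT LOW TEMPERATURES

In this appendix $\Delta_0=1$ and $T\ll1$.

### 1. Phase jumps and midgap states

The right side of Eq. (3.2) equals $\ln2|E|+2c\,\mathsf D\ln(1+e^{-|E|/T})$. Writing $\varepsilon=(1+e^{-|E|/T})^2e^{\tilde u}$, we obtain

$$
\varepsilon+c\,\mathsf D\tilde u=\ln2|E| .\tag{C1}
$$

Consider $\Phi=\ln[(E+\sqrt{E^2-1})/2E]$, which is analytic and decaying in the upper half plane. Its real part is $\varepsilon_0-\ln2|E|$, where $\varepsilon_0={\rm arccosh}|E|$ for $|E|>1$ and $\varepsilon_0=0$ otherwise.

By the Kramers-Kronig relation, $\varepsilon_0+c\mathsf Du_0=\ln2|E|$ if $cu_0'={\rm Im}\,\Phi$. This gives $u_0=0$ outside the gap, and

$$
u_0=-\frac1c\Big[\sqrt{1-E^2}-|E|\arccos|E|\Big],\qquad|E|<1 .\tag{C2}
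$$

The remainder $u_1=\tilde u-u_0$ obeys $c\mathsf Du_1=\varepsilon_0-\varepsilon$. Outside the gap this gives $u_1\to\ln\varepsilon_0$. Inside, $\varepsilon$ is exponentially small and $\mathsf Du_1\to0$.

The two regions join in layers of width $T^{2/3}$, in which $u_1=O(\ln T)$. This excludes homogeneous solutions of order one that diverge as $(1-E^2)^{-1/2}$. The Poisson kernel of $\mathsf D$ on the interval therefore gives

$$
u_1(0)\to\frac2\pi\int_1^\infty\frac{\ln{\rm arccosh}E}{E\sqrt{E^2-1}}\,dE=\frac2\pi\int_0^\infty\frac{\ln\rho}{\cosh\rho}\,d\rho=\ln C_0 ,
$$

where the last integral is evaluated in Ref. [17].

Since $\partial_\ell=-\Delta_0\partial/\partial\Delta_0$, Eq. (C2) gives $\dot u\simeq\sqrt{1-E^2}/c$. Inside the gap we find

$$
\nu(E)\simeq\frac{8\sqrt{1-E^2}}{\pi T}\,e^{u_1(E)}\cosh^2\frac E{2T}\,\exp\Big[-\frac2{\pi T}\big(\sqrt{1-E^2}+E\arcsin E\big)\Big].\tag{C3}
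$$

Next, multiply the equation for $b$ by $\dot u$ and use Eq. (A7). This gives the exact relation $\int b\,dE=\int\nu(1+b-\tau e^b)\,dE$. The source $\varepsilon(1-\tau)$ is exponentially small, and hence so is $b$. Thus

$$
2\pi v\zeta\simeq\int\nu(1-\tau)\,dE\simeq\nu(0)\int e^{-E^2/\pi T}dE=\pi\sqrt T\,\nu(0).
$$

Together with Eq. (C3) at $E=0$, this is Eq. (3.10).

### 2. Interchain coupling

The two terms of Eq. (3.9) are fixed by the coefficients of $e^{i\theta}$ in $\Delta$ and in the anomalous Green function $\mathcal F$ of one chain. To order $T$ these follow from Gaussian fluctuations about the saddle point. Frequency sums can be replaced by integrals, with exponentially small errors.

Let $p=(\omega,vk_x)$, $p'=p+(0,q)$, $q=2\sinh\rho$ and $\int_p=\int d^2p/2\pi$. For a gap function $\mu(p)$, the phase ($+$) and amplitude ($-$) kernels and the fluctuation free energy $f_1$ are

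$$
w_\pm=\frac1\lambda-\int_p\frac{p\cdot p'\pm\mu\mu'}{(p^2+\mu^2)(p'^2+\mu'^2)},\qquad \pi vf_1=\frac T4\int dq\,\ln(w_+w_-),\tag{C4}
$$

with $\mu'=\mu(p')$. For $\mu=1$ one has $w_+=\rho\tanh\rho$ and $w_-=\rho\coth\rho$.

The $1/q^2$ pole of the phase propagator is generated by the functional (3.8) itself, so it must be subtracted when the coefficients of that functional are computed. The integrals below are accordingly Hadamard finite parts, denoted f.p.

*Coulomb term.* For a uniform gap $\bar\Delta$, the kernels are $\ln\bar\Delta+w_\pm(\rho)$ with $\sinh\rho=q/2\bar\Delta$. At $\bar\Delta=1$ this gives $\partial_{\bar\Delta}\ln(w_+w_-)=1/(\rho\sinh\rho\cosh\rho)$. The saddle-point energy is $\pi vf_0=\bar\Delta^2(\ln\bar\Delta-\frac12)$. Stationarity of $f_0+f_1$ therefore requires

$$
2\ln\bar\Delta=-\frac T2\,{\rm f.p.}\!\int_{-\infty}^\infty\frac{d\rho}{\rho\sinh\rho}=T\ln2 .\tag{C5}
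$$

Thus $G^2|\langle1|S^+|0\rangle|^2=\bar\Delta^2\simeq1+T\ln2$.

*Hopping term.* Write the resolvent in Eq. (3.9) as an integral over $x$. The hopping term then factorizes into Green functions of the two chains, and equals $\Gamma^t=(2t_\alpha^2/\pi v)\int_p\mathcal F^2$. At $T=0$, $\mathcal F=1/D$ with $D=p^2+1$. Hence $\delta\Gamma^t/\Gamma^t=4\int_p\delta\mathcal F/D$.

Introduce a source $y$ through $\mu=\bar\Delta+y/D$. Then $\partial_y(\pi vf)=-2\int_p\mathcal F/D$, so that

$$
\delta\Gamma^t/\Gamma^t=-2\,\partial_y(\pi vf_1).\tag{C6}
$$

The source does not shift the saddle point at first order, because $\int_p(D^{-2}-2D^{-3})=0$. With $D'=p'^2+1$, Eq. (C4) gives

$$
\partial_yw_\pm=-2\int_p\Big[\pm\frac1{D^2D'}-\frac{2(p\cdot p'\pm1)}{D^3D'}\Big].
$$

Define $J_n=\int_0^1ds\,[1+q^2s(1-s)]^{-n}$. These integrals satisfy $J_1=\rho/(\sinh\rho\cosh\rho)$ and $2n\cosh^2\!\rho\,J_{n+1}=1+(2n-1)J_n$. Feynman parameters give

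$$
\int_p\frac1{D^2D'}=\frac{J_2}4,\qquad q^2\int_p\frac1{D^3D'}=\frac{1+J_2-2J_3}4 .
$$

Using $2p\cdot p'=D+D'-2-q^2$, we obtain

$$
\partial_yw_+=J_3-\frac{J_2}2,\qquad \partial_yw_-=J_2+\frac12-\frac{\coth^2\rho}2\,(1+J_2-2J_3).
$$

It follows that $\partial_y\ln(w_+w_-)=J_2/(2\rho\sinh\rho\cosh\rho)$. Equation (C6) becomes

$$
\frac{\delta\Gamma^t}{\Gamma^t}=-\frac T4\,{\rm f.p.}\!\int_{-\infty}^\infty d\rho\Big[\frac1{\rho\sinh\rho}-\frac{\sinh\rho}{\rho\cosh^2\rho}+\frac1{\sinh^2\rho\cosh^3\rho}\Big].\tag{C7}
$$

The three terms integrate to $-2\ln2$, $-8\mathcal C/\pi$ and $-3\pi/2$. With Eq. (C5), this gives Eq. (3.11).
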